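# Counting linear latent features in large data sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number $m$ of latent features behind a data matrix is usually read from a gap in its covariance spectrum. We determine how well $m$ can be estimated when there is no gap. We use the linear latent feature model with $N$ variables, $T$ observations, and unknown signal and noise strengths. Let $s$ be the fraction of variance carried by the signal, and let $\Lambda=m/N+m/T+m^2/(s^2NT)$. For $1\lesssim\Lambda^{3/2}\lesssim m$, a ratio of two correlation averages estimates $m$ with an error of order $\Lambda^{3/2}$, and no estimator does better. For comparable $N$ and $T$ and $1\ll\Lambda^{3/2}\ll m$, the optimal mean squared error is asymptotically $24\Lambda^3$. We also find the exact signal-to-noise ratio at which the gap opens, and prove that it is the threshold for determining $m$ without error.

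---

*Introduction.* Recordings of many neurons, genes or tracer particles are often driven by unobserved variables, and one of the first questions about such data is how many of these there are. The standard answer counts the covariance eigenvalues that lie above the Marčenko–Pastur (MP) noise band [2, 3]. For a fixed number of features this has a sharp limit. A feature creates an outlier only above the Baik–Ben Arous–Péché (BBP) threshold [4], and below it no test detects the feature reliably [5].

Fleig and Nemenman [1] studied a model in which features with random loadings deform the whole spectrum. They approximated the densities of correlations and eigenvalues, and estimated the signal-to-noise ratio at which the spectrum splits. They argued that both densities carry information about $m$ even without a gap, but gave no error bounds and left the case of extensive $m$ open.

Since then, extensive-rank spectra have been computed with the signal–noise cross terms included, and their splitting has been mapped [6–8]. These works describe the limiting density, which does not change when one feature is added. For a noiseless Wishart matrix, it is known that consecutive values of $m$ can be distinguished when $m\ll N$ but not when $m\gg N$, and that the matrix becomes Gaussian when $m\gg N^3$ [9, 10]. Recent work on related noisy models addresses whether latent structure can be detected at all [11, 12]. We know of no result giving the best possible accuracy for $m$ in noise of unknown strength.

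In this Letter we find that accuracy, up to universal constants, for all matrix sizes and noise levels. We then obtain the exact constant when the error is large, and the exact threshold at which the error vanishes.

*The model and its limits.* The data form the $T\times N$ matrix

$$X=\sqrt b\,UV+\sigma R.\tag{1}$$

The matrices $U$ ($T\times m$), $V$ ($m\times N$) and $R$ have independent standard Gaussian entries, and $b=\sigma_U^2\sigma_V^2$ in the notation of [1]. The parameters $m\ge1$, $b>0$ and $\sigma\ge0$ are unknown. We write

$$v=\sigma^2+mb,\qquad \mathsf{SNR}=\frac{mb}{\sigma^2},\qquad s=\frac{mb}{v}.$$

Transposition preserves the model, so we take $3\le N\le T$. We allow $m>N$ and $m>T$. Given $V$, the rows of $X$ are independent Gaussian vectors with covariance $\Sigma=\sigma^2I+bV^\top V$.

The difficulty of counting is set by

$$\Lambda=\frac mN+\frac mT+\frac{m^2}{s^2NT}.\tag{2}$$

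At fixed $\mathsf{SNR}$, $\Lambda$ tends to $m/N$ in the classical limit of [1] and to zero in the intensive limit. It tends to a positive constant in the extensive limit $m\propto N\propto T$.

*Counting features from correlations.* An off-diagonal entry of $X^\top X/(Tv)$ has variance $s^2/m+(1+s^2/m)/T$. The width of its distribution therefore determines only $s^2/m$. To separate $m$ from $s$ we also use products around triples of variables. For $k=2,3$, let

$$\Gamma_k=\Big\langle\prod_{j=1}^kX_{t_jn_j}X_{t_jn_{j+1}}\Big\rangle,\qquad n_{k+1}=n_1,$$

where the average is over distinct rows $t_1,\dots,t_k$ and distinct columns $n_1,\dots,n_k$. Such cycle averages are known unbiased estimators of spectral moments [13, 14]. Here $\mathbb E\Gamma_k=mb^k$ for every $\sigma$, which suggests

$$\hat m=\Gamma_2^3/\Gamma_3^2.\tag{3}$$

The hardest alternatives keep $v$ and $mb^2$ fixed. For $1\le j\le m$, let $P_j$ be the law of Eq. (1) with $j$ features and

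$$b_j=b\sqrt{m/j},\qquad \sigma_j^2=v-jb_j\ \ (\ge\sigma^2).\tag{4}$$

Its value of the parameter (2) is $(j/m)\Lambda$.

**Theorem 1.** *There is a universal constant $C$ such that, for all $N,T,m,b,\sigma$:*

*(a) For $0<\delta\le m$,*
$$\Pr(|\hat m-m|>\delta)\le C(\Lambda+\Lambda^3)/\delta^2.$$

*(b) For $m/2\le j<m$, the total variation distance satisfies*
$$\mathrm{TV}(P_j,P_m)\le C(m-j)\Lambda^{-3/2}.$$

No estimator can have error below $(m-j)/2$, with probability above $(1+\mathrm{TV})/2$, under both laws. For large $\Lambda$ and $m\ge2$, the smallest achievable error is therefore of order $\min(m,\Lambda^{3/2})$. Three consequences follow.

- If $\Lambda\to0$, rounding $\hat m$ gives $m$ with probability tending to one.
- In the extensive limit, $\hat m-m$ is bounded in probability at every fixed $\mathsf{SNR}>0$. This holds without a gap, and even when $m>N$.
- As $m\to\infty$, a vanishing relative error is achievable if and only if

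$$m\ll\min\{N^3,\ s^{3/2}(NT)^{3/4}\}.\tag{5}$$

A gap requires $m<N$ and $\mathsf{SNR}>m/\sqrt{NT}$. By Eq. (5), weak features can still be counted at a signal-to-noise ratio smaller by almost a factor $m^{1/3}$.

The estimator (3) also attains the optimal constant.

**Theorem 2.** *Suppose that $\Lambda\to\infty$, $\Lambda^3/m^2\to0$ and $s^2T/m\to0$. The last condition follows from the first when $T/N$ is bounded. For fixed $M>0$, define the risk of an estimator $\tilde m$ by*

$$\mathcal R_M(\tilde m)=\max_{0\le m-j\le M\Lambda^{3/2}}\ \mathbb E_{P_j}\min\{(\tilde m-j)^2/\Lambda^3,\ M^2\}.$$

*Then $\limsup\mathcal R_M(\hat m)\le24$, while every estimator satisfies*

$$\liminf\mathcal R_M(\tilde m)\ge\big(24^{-1/2}+2\pi/M\big)^{-2}.$$

The two bounds meet as $M\to\infty$. The upper bounds are proved in Appendix A. The lower bounds, in Appendix B, adapt the idea of moment matching [15] to alternatives that may both be far from pure noise.

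*Counting features from eigenvalues.* Theorem 1 places the onset of exact counting at $\Lambda$ of order one. To locate it precisely, let $N\to\infty$ with

$$N/T\to q\in(0,1],\qquad m/N\to p\in[0,\infty),\qquad b\sqrt{NT}/\sigma^2\to a\in(0,\infty).$$

Here $a$ is the strength of one feature in units of the BBP threshold. Set $a_c=\infty$ for $p\ge1$. For $p<1$, define

$$\frac1{a_c}=\sup_{\sqrt p<r<1}\frac{1-r}{r^2}\Big[\sqrt{(r^2-p)(r^2-qp)}-\sqrt q\,p\,(1-r)\Big].\tag{6}$$

**Theorem 3.** *Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $X^\top X/T$.*

*(a) If $a>a_c$, the spectrum splits, and the index maximizing $\lambda_i-\lambda_{i+1}$ equals $m$ with probability tending to one.*

*(b) If $a<a_c$, the limiting spectrum is connected, and the laws with $m$ and $m+1$ features and the same $b,\sigma$ are mutually contiguous.*

Contiguity means that events of vanishing probability under either law have vanishing probability under the other. Below $a_c$, no estimator is therefore correct with probability tending to one under both laws, even if $b$ and $\sigma$ are known.

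For $0<p<1$, the exact splitting point is $\mathsf{SNR}_{\rm split}=p\sqrt q\,a_c$. As $p\to0$, Eq. (6) gives $a_c\approx1+\frac32(1+\sqrt q)^{2/3}p^{1/3}$, the law found in [7] for equal singular values. The estimate of [1], at $b=1$, behaves as $4p\sqrt q$ and is too large by a factor of four.

Equation (6) and part (a) follow from the classical theory of the spectral support (Appendix C). The main content is part (b), which extends the fixed-rank result of [5] to extensive rank (Appendix D). Its proof uses the coupling and Nash inequality techniques developed for eigenvalue universality [16].

*Discussion.* The spectral gap marks the limit of exact counting. Approximate counting continues far beyond it. At fixed $\mathsf{SNR}$ and $T\asymp N$, the gap closes at $m\asymp N$, but $m$ can be estimated consistently until $m\asymp N^{3/2}$.

Theorem 1(a) does not need Gaussian data. Its proof covers independent, centred, unit-variance factor entries with bounded fourth moments, with $C$ depending on that bound. The independent noise entries may have unequal variances, each at most $\sigma^2$. The lower bounds apply to any model class containing Eq. (1).

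We have not treated the critical point $a=a_c$, or the optimal constant when $s^2T\gtrsim m$. Our upper bounds also assume features of equal strength. Otherwise Eq. (3) targets the effective number $(\sum b_\mu^2)^3/(\sum b_\mu^3)^2$.

## Appendix A: Mean and variance of the cycle averages

Throughout, $C$ denotes constants that may change between lines. We put $\alpha=b\sqrt{NT}/v$, so the last term of Eq. (2) is $\alpha^{-2}$.

### 1. Expansion in patterns

Each term of $\Gamma_k$ is a product along a cycle $\gamma$ with $2k$ edges, whose vertices are alternately rows and columns. Substitute Eq. (1) on every edge. An edge $(t,n)$ then carries either the noise $\sigma R_{tn}$, or a label $\mu$ and the factor $\sqrt b\,U_{t\mu}V_{\mu n}$. Where two labelled edges meet at row $t$, write

$$U_{t\mu}U_{t\nu}=\delta_{\mu\nu}+(U_{t\mu}U_{t\nu}-\delta_{\mu\nu}),$$

and do the same with $V$ at columns.

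Call a vertex *contracted* if the first term is chosen, and *active* otherwise. The ends of noise edges are active. A *pattern* is a choice of noise edges and contracted vertices, and there are boundedly many patterns.

The fully contracted pattern equals $mb^k$. In any other pattern, the $r_T$ active rows and $r_N$ active columns cut the cycle into $r_0$ noise edges and $r_1$ signal arcs. Each signal arc has one free label. Let $Y_\gamma$ be the resulting term, summed over labels.

Each active vertex has a centred factor attached to it: a centred quadratic or a noise entry. If the vertex is not active for $\gamma'$, that factor is independent of all others in $Y_\gamma Y_{\gamma'}$. Hence $\mathbb EY_\gamma=0$, and $\mathbb EY_\gamma Y_{\gamma'}=0$ unless the active vertices coincide. They coincide for a fraction at most $CN^{-r_N}T^{-r_T}$ of the pairs.

In $\mathbb EY_\gamma^2$, two labellings contribute only if their labels agree as multisets at every active vertex. Each labelling has boundedly many such partners, so

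$$\mathbb EY_\gamma^2\le C\sigma^{2r_0}b^{2k-r_0}m^{r_1}.$$

By Cauchy–Schwarz, the variance of the pattern's average, divided by $b^{2k}$, is at most

$$C(\sigma^2/b)^{r_0}m^{r_1}N^{-r_N}T^{-r_T}.\tag{A1}$$

Share each vertex factor equally between its two adjacent pieces. This gives the following weights:

- A noise edge has weight $\sigma^2/(b\sqrt{NT})\le\alpha^{-1}\le\Lambda^{1/2}$.
- A signal arc of odd length has weight $m/\sqrt{NT}\le\Lambda^{1/2}$.
- A signal arc of even length has weight $m/N$ or $m/T$, at most $\Lambda$.

The lengths add up to $2k$, so Eq. (A1) is at most $C\Lambda^i$ for some $1\le i\le k$. With $\epsilon_k=\Gamma_k/(mb^k)-1$, we obtain

$$\mathbb E\epsilon_k=0,\qquad \mathbb E\epsilon_k^2\le C(\Lambda+\Lambda^k)/m^2.\tag{A2}$$

Now $\hat m/m=(1+\epsilon_2)^3/(1+\epsilon_3)^2$. If $|\epsilon_2|,|\epsilon_3|\le\delta/(10m)$, then $|\hat m-m|\le\delta$. Chebyshev's inequality proves Theorem 1(a).

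### 2. The leading term

Under the hypotheses of Theorem 2, we have $m,N\to\infty$, $m/N=o(\Lambda)$ and $\alpha^2\Lambda\to1$. For $k=3$, any pattern with an arc of length at least two therefore has weight $o(\Lambda^3)$.

Consider the remaining patterns, in which all six vertices are active. If a term's labels are distinct, each label identifies its edge. The term then correlates only with itself, which occurs in the six parametrizations of the same cycle. The second moments of these terms on one cycle sum to $v^6(1+O(1/m))$. Terms with repeated labels contribute $O(v^6/m)$. Thus

$$\operatorname{Var}\Gamma_3=(6+o(1))\frac{v^6}{N^3T^3}=(6+o(1))b^6\Lambda^3.$$

By Eq. (A2), $\hat m-m=-2m\epsilon_3+o_P(\Lambda^{3/2})$, and $\mathbb E(2m\epsilon_3)^2=(24+o(1))\Lambda^3$. The loss in Theorem 2 is bounded and Lipschitz in $(\hat m-j)/\Lambda^{3/2}$. Every sequence of $j$ in its window satisfies the same hypotheses, with $(j/m)\Lambda\sim\Lambda$. This proves the upper bound.

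## Appendix B: Distance between models with $m$ and $m-1$ features

Let $h(P,Q)=\|\sqrt{dP}-\sqrt{dQ}\|_2$ be the Hellinger distance. It dominates TV and cannot increase under random processing of the data. Along a path of laws with Fisher information $I$, one has $2h\le\int\sqrt I$.

**Proposition.** *For $m\ge2$, $h(P_m,P_{m-1})\le C\Lambda^{-3/2}$. Under the hypotheses of Theorem 2,*

$$2h(P_m,P_{m-1})\le(1+o(1))(24\Lambda^3)^{-1/2}.$$

Theorem 1(b) follows by summing over consecutive pairs in Eq. (4). Since $h\le\sqrt2$, we may assume that $\Lambda$ exceeds a large constant. Then either $\alpha^{-2}\ge\Lambda/2$ or $m/N\ge\Lambda/4$.

### 1. The case of small $\alpha$

*The path.* Give one feature the strength $c\in[0,b]$ and the others a common strength $\beta$, where

$$(m-1)\beta^2+c^2=mb^2,\qquad \sigma_c^2=v-(m-1)\beta-c.$$

Then $b\le\beta\le b\sqrt{m/(m-1)}$, and $\sigma_c\ge\sigma$ by Cauchy–Schwarz. The path runs from $P_{m-1}$ to $P_m$.

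For a real $T\times N$ matrix $Z$, put $K=Z^\top Z$. The characteristic function of $X$ is

$$\varphi=\mathbb Ee^{-\operatorname{tr}K\Sigma/2}=e^{-\sigma_c^2\operatorname{tr}K/2}\det(I+\beta K)^{-(m-1)/2}\det(I+cK)^{-1/2}.$$

Define $F_\beta=\operatorname{tr}K^3(I+\beta K)^{-1}$, so that

$$\operatorname{tr}K(I+\beta K)^{-1}=\operatorname{tr}K-\beta\operatorname{tr}K^2+\beta^2F_\beta.$$

Differentiate $\varphi$, using $(m-1)\beta'=-c/\beta$ and $(\sigma_c^2)'=c/\beta-1$. The terms in $\operatorname{tr}K$ and $\operatorname{tr}K^2$ cancel, leaving

$$\partial_c\varphi=\tfrac12\,(c\beta F_\beta-c^2F_c)\,\varphi.\tag{B1}$$

We will write this as $\mathbb E[\xi e^{i\langle Z,X\rangle}]$ for a random variable $\xi$. The score is then $\mathbb E[\xi\mid X]$, so $I(c)\le\mathbb E\xi^2$.

*Polynomial factors.* Let $\lambda=\lambda_{\min}(\Sigma)$. Given $V$, we can write $X=\sqrt\lambda R'+Y$, with $R'$ standard Gaussian and independent of $(V,Y)$.

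Let $Q(Z)$ be a homogeneous polynomial of degree $2k$, possibly depending on $V$. Replace its monomials by the corresponding products of Hermite polynomials to obtain $Q^H$. Gaussian integration by parts shows that $\xi_Q=(-\lambda)^{-k}Q^H(R')$ satisfies

$$\mathbb E[\xi_Qe^{i\langle Z,X\rangle}]=\mathbb E[Q(Z)e^{-\operatorname{tr}K\Sigma/2}],\qquad \mathbb E\xi_Q^2=\mathbb E[\lambda^{-2k}\|Q\|_*^2].\tag{B2}$$

Here $\|Q\|_*^2=\mathbb E_Z|Q(Z)|^2$ for $Z$ with standard complex Gaussian entries. Indeed, a monomial $Z^{\mathbf n}$ and its Hermite counterpart both have squared norm $\mathbf n!$, and distinct monomials are orthogonal in both spaces.

*Moments of $K$.* For complex Gaussian $Z$, the matrix $K=Z^\top Z$ equals $(W_1-W_2+iW_3-iW_4)/2$. Each $W_j$ is a real Wishart matrix with mean $TI$. The singular values of a real Gaussian $T\times N$ matrix lie within $\sqrt N+t$ of $\sqrt T$, except with probability $2e^{-t^2/2}$ [17]. Hence

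$$\mathbb E\|K\|^r\le(C\sqrt{NT})^r\qquad(1\le r\le8N).$$

For $Q$ homogeneous of degree $2k$, we have $2k\|Q\|_*^2=\sum\|\partial Q/\partial Z_{tn}\|_*^2$. Therefore

$$\|\operatorname{tr}K^k\|_*^2=2k\,\mathbb E\|ZK^{k-1}\|_F^2\le(C\sqrt{NT})^{2k}\qquad(1\le k\le2N).\tag{B3}$$

*Moments of $\lambda$.* Along the path, $\lambda\ge\sigma^2+b\lambda_{\min}(W)$, where $W$ is Wishart with $m-1$ degrees of freedom. We claim that

$$\mathbb E\lambda^{-r}\le(C/v)^r\qquad(1\le r\le8N).\tag{B4}$$

This is immediate if $\sigma^2\ge v/2$. Otherwise $v<2mb$ and $m>N/(2\alpha)$, so we may assume $m\ge40N$. The bound [18]

$$\Pr\{\lambda_{\min}(W)\le\varepsilon(m-1)\}\le(4e^2\varepsilon)^{(m-N)/2}$$

then gives Eq. (B4) by integration.

*Summation.* Take $L=N+3\le2N$ and expand

$$F_\beta=\sum_{k=3}^{L-1}(-\beta)^{k-3}\operatorname{tr}K^k+(-\beta)^{L-3}\operatorname{tr}K^L(I+\beta K)^{-1}.$$

By Eqs. (B2)–(B4), $\varphi\operatorname{tr}K^k$ is represented by a variable $\xi_k$ with $\|\xi_k\|_2\le(C\sqrt{NT}/v)^k$.

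For the remainder, let $w\sim\mathcal N(0,I_N)$ be the loading vector of a feature of strength $\beta$. Integrating over $w$ gives

$$\varphi\operatorname{tr}K^L(I+\beta K)^{-1}=\mathbb E[(w^\top K^Lw)e^{-\operatorname{tr}K\Sigma/2}].$$

Since $\|w^\top K^Lw\|_*\le|w|^2(C\sqrt{NT})^L$, Eq. (B2) represents this by a variable of norm at most $N(C\sqrt{NT}/v)^L$.

For small $\alpha$, all terms after $k=3$ thus have total norm at most

$$C\Big(\frac{\sqrt{NT}}v\Big)^3\Big[\sum_{k\ge1}(C\alpha)^k+N(C\alpha)^N\Big]\le C\alpha\Big(\frac{\sqrt{NT}}v\Big)^3.$$

The same argument applies to $F_c$. Integrating Eq. (B1), we find

$$2h\le\tfrac12\int_0^bc(\beta-c)\|\xi_3\|_2\,dc+C\alpha^4.\tag{B5}$$

This is at most $C\alpha^3\le C\Lambda^{-3/2}$.

*The constant.* In $\operatorname{tr}K^3$, each cycle with distinct vertices appears six times. There are $O(N^2T^3)$ other closed walks, each with bounded multiplicity. Thus $\|\operatorname{tr}K^3\|_*^2=(6+o(1))N^3T^3$.

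Under the hypotheses of Theorem 2, $\lambda/v\ge1-O_P(s\sqrt{N/m})=1-o_P(1)$ uniformly in $c$, by [17]. With Eq. (B4), this gives $\mathbb E(v/\lambda)^6\le1+o(1)$. Finally, $\frac12\int_0^bc(\beta-c)\,dc\sim b^3/12$. Equation (B5) becomes

$$2h\le(1+o(1))\frac{\sqrt6}{12}\alpha^3=(1+o(1))(24\Lambda^3)^{-1/2}.$$

### 2. The case of large $m/N$

It suffices to compare the laws of $\Sigma$, since $X$ is generated from $\Sigma$ in the same way in both models. For real $\nu\in[m-1,m]$, take $\Sigma=\sigma_\nu^2I+b_\nu W$. Here $b_\nu,\sigma_\nu$ are given by Eq. (4), and $W$ is Wishart with $\nu$ degrees of freedom.

With $\kappa=\nu-N-1$, the density of $\Sigma$ is proportional to $(\det W)^{\kappa/2}e^{-\operatorname{tr}W/2}$. It vanishes to high order on the boundary of its support. Using $b_\nu'/b_\nu=-1/(2\nu)$ and $(\sigma_\nu^2)'=-b_\nu/2$, we find that the score is the centred version of

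$$\sum_if(w_i),\qquad f(w)=\frac12\log w+\frac\kappa{4w}-\frac w{4\nu},$$

where $w_i$ are the eigenvalues of $W$.

The ordered variables $y_i=\sqrt{w_i}$ have density proportional to

$$\prod_iy_i^{\nu-N}e^{-y_i^2/2}\prod_{i<j}(y_i-y_j)(y_i+y_j).$$

Its negative logarithm has Hessian at least $\operatorname{diag}((\nu-N)/y_i^2)$. The Brascamp–Lieb inequality [19] bounds a variance by the mean square gradient in the inverse Hessian metric. It gives

$$I(\nu)\le\frac4{\nu-N}\mathbb E\sum_iw_i^2f'(w_i)^2=\frac{\mathbb E\sum_i(w_i-2\nu+\nu\kappa/w_i)^2}{4\nu^2(\nu-N)}.$$

The required Wishart moments are [20]

$$\mathbb E\operatorname{tr}W=\nu N,\qquad \mathbb E\operatorname{tr}W^2=\nu N(\nu+N+1),$$

$$\mathbb E\operatorname{tr}W^{-1}=\frac N\kappa,\qquad \mathbb E\operatorname{tr}W^{-2}=\frac{N(\nu-1)}{\kappa(\kappa+1)(\kappa-2)}.$$

With $x=(N+1+2/\kappa)/(\nu-1)$, the numerator is

$$\nu^2N\Big[\frac1{1-x}-1-\frac{N+1}\nu\Big]=O(N^3).$$

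Hence $h\le C(N/m)^{3/2}\le C\Lambda^{-3/2}$. This completes the proof of the proposition.

### 3. The lower bound in Theorem 2

We use a discrete form of the van Trees argument [21]. Let $n=\lfloor M\Lambda^{3/2}\rfloor$. Put $a_j=\sqrt{2/n}\sin(\pi(m-j)/n)$ for $m-n\le j\le m$, and $a_j=0$ otherwise. Then

$$\sum a_j^2=1,\qquad \sum(a_{j+1}-a_j)^2\le\pi^2/n^2.$$

Clip $\tilde m$ to $[m-n,m]$. This does not increase the loss and makes its truncation inactive. Let $B=\sum a_j^2\,\mathbb E_{P_j}(\tilde m-j)^2$ and $g_j=a_j\sqrt{dP_j}$. Let $\bar h$ be the largest Hellinger distance between neighbours in the window. Summation by parts and Cauchy–Schwarz give

$$1=\sum_j\int(\tilde m-j)(g_{j+1}^2-g_j^2)\le\Big(\frac\pi n+\bar h\Big)(2\sqrt B+1).$$

The proposition gives $2\bar h\le(1+o(1))(24\Lambda^3)^{-1/2}$. Since $\mathcal R_M\ge B/\Lambda^3$, the claim follows.

## Appendix C: The spectral gap

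Set $\sigma=1$ and $\ell=a\sqrt q$. The empirical spectral law $H_N$ of $\Sigma$ converges to a shifted MP law $H$. By [17], all population eigenvalues lie within $o(1)$ of

$$\{1\}\cup[1+\ell(1-\sqrt p)^2,\ 1+\ell(1+\sqrt p)^2],$$

where the point $1$ is omitted if $p>1$. We condition on $V$. By passing to subsequences, we may treat these convergences as deterministic.

### 1. Results used

Define

$$x(\zeta)=\zeta+q\zeta\int\frac{y\,dH(y)}{\zeta-y},\qquad \Psi(\xi,\eta)=q\int\frac{y^2\,dH(y)}{(y-\xi)^2+\eta^2},$$

and $\psi(\xi)=\Psi(\xi,0)$. Then $\operatorname{Im}x(\xi+i\eta)=\eta(1-\Psi)$, and $x'=1-\psi$ on the real axis outside $\operatorname{supp}H$. Let $\rho$ be the limiting sample density. A subscript $N$ denotes the same objects built from $(N/T,H_N)$.

**(F1)** [22] For $x>0$, $\rho(x)>0$ exactly when $x=x(\zeta)$ with $\operatorname{Im}\zeta>0$. This $\zeta$ is unique, and $\rho(x)=\operatorname{Im}\zeta/(\pi q|\zeta|^2)$. The positive points outside the support are the values $x(\xi)$ with real $\xi\notin\operatorname{supp}H$ and $\psi(\xi)<1$.

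**(F2)** [23] Let $J\subset(0,\infty)$ be a compact interval on which $\psi<1$, at positive distance from the population spectrum. With probability tending to one, $x(J)$ contains no sample eigenvalue. The number above it equals the number of population eigenvalues above $J$.

**(F3)** [24] Suppose that the edges of $\rho_N$ stay away from zero and from each other, and their preimages $\xi$ stay away from the population spectrum. Suppose also that $\rho_N$ is uniformly positive away from the edges. Then, with probability tending to one, every $\lambda_i$ is within $N^{-1/2}$ of the corresponding quantile of $\rho_N$.

### 2. The threshold

Let $0<p<1$. The transform $G(\zeta)=\int dH(y)/(\zeta-y)$ satisfies

$$\zeta=1+\frac1G+\frac{p\ell}{1-\ell G}.$$

Put $u=\ell G=1/(1-r)$. Then $\zeta=1+\ell(1-r)(1-p/r)$ decreases through the population gap as $r$ increases from $\sqrt p$ to $1$. With $\tau=\zeta G-1=u/\ell-p/r$ and $D=p/r^2$, we have

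$$x=\frac\ell u(1+\tau)(1+q\tau),\qquad u\frac{d\tau}{du}=\tau+D>0.$$

Both $1+\tau$ and $1+q\tau$ are positive. Differentiation gives

$$u\frac{d\log x}{du}=\frac{q(\tau+D)^2-(1-D)(1-qD)}{(1+\tau)(1+q\tau)}.$$

Thus $\psi<1$ exactly when $\sqrt q(\tau+D)<\sqrt{(1-D)(1-qD)}$. Substitute

$$\tau+D=\frac1{\ell(1-r)}+\frac{p(1-r)}{r^2}.$$

The condition then says that $1/a$ is smaller than the function in Eq. (6). So $\psi<1$ somewhere in the population gap if $a>a_c$, and $\psi>1$ throughout it if $a<a_c$.

On $\operatorname{supp}H$ we have $\psi=\infty$. For $p\ge1$ there is no population gap. For $p=0$, $\psi(\xi)=q/(\xi-1)^2$, so $\psi(1+\ell)=a^{-2}$, consistent with $a_c=1$.

### 3. Above the threshold

For $p>0$, $\psi$ is strictly convex in the population gap. By (F1), the sample support therefore has exactly two components. By (F2), all sample eigenvalues lie within $o(1)$ of them, and exactly $m$ lie near the upper one. Here we also use that the sample spectrum is bounded and that $\lambda_N\ge(1-\sqrt q)^2-o_P(1)$ [17]. Weak convergence makes the eigenvalues dense in both components.

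For $p=0$, the same argument applies with the upper component replaced by the point $x(1+\ell)$. In both cases the $m$th spacing has a positive limit and all others tend uniformly to zero. This proves Theorem 3(a).

### 4. Spacings below the threshold

**Lemma.** *Let $a<a_c$ and $q<1$, and let $\omega_i=\sqrt{T\lambda_i}$. There is a constant $A=A(a,p,q)$ such that, with probability tending to one,*

$$\omega_i-\omega_j\le A\sqrt N\Big(\frac{j-i+\sqrt N}N\Big)^{2/3}\quad\text{for all }i<j.\tag{C1}$$

*Proof.* Let $y_\pm$ be the limits of the extreme population eigenvalues. We have shown that $\psi>1$ on $[y_-,y_+]$. It is strictly monotone on either side, and $\psi(0)=q<1$. Hence $\{\psi>1\}=(\xi_-,\xi_+)$, with $0<\xi_-<y_-$ and $\xi_+>y_+$. By (F1), the limiting support is one interval. This connectedness also holds for $q=1$, where $\xi_-=0$.

On any compact subinterval of $(\xi_-,\xi_+)$, monotone convergence and compactness give an $\eta_0>0$ with $\Psi(\xi,\eta_0)>1$. The same holds for $\Psi_N$ when $N$ is large. Near $\xi_\pm$, $\psi_N$ converges to $\psi$ with all derivatives, and $\psi'(\xi_\pm)\ne0$. So $\{\psi_N>1\}$ is an interval with endpoints $\xi_\pm^N\to\xi_\pm$.

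On this interval, define $\eta(\xi)>0$ by $\Psi_N(\xi,\eta)=1$. By (F1), $x_N$ maps the curve $\xi+i\eta(\xi)$ bijectively onto the interval $(x_-^N,x_+^N)$ where $\rho_N>0$, and $\rho_N\asymp\eta$.

Away from the endpoints, $\eta\ge\eta_0$. Near them,

$$\eta^2\asymp\psi_N(\xi)-1\asymp|\xi-\xi_\pm^N|.$$

Since $x_N'(\xi_\pm^N)=0$ and $|x_N''(\xi_\pm^N)|\asymp1$, we also have $|x-x_\pm^N|\asymp\eta^2$. It follows that

$$\rho_N(x)\ge C^{-1}\sqrt{(x-x_-^N)(x_+^N-x)}.$$

The edges converge to distinct limits. The lower limit is positive because $x(0)=0$ and $x'>0$ on $(0,\xi_-)$. Thus (F3) applies. Every subinterval of the support of length $r$ has mass at least $r^{3/2}/C$, so quantiles $i$ and $j$ differ by at most $C(|i-j|/N)^{2/3}$. Taking square roots gives Eq. (C1). ∎

## Appendix D: Contiguity below the threshold

We may assume $q<1$. If $q=1$, append $\lceil\varepsilon T\rceil$ rows. For small $\varepsilon$ the enlarged model remains below threshold, because $a_c$ is continuous in $q$. Deleting rows preserves contiguity.

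### 1. Coupling

Let $X_t=\sqrt b\,UV+B_t$, where the entries of $B_t$ are independent Brownian motions. Then $X_1$ has the law of the data. Fix $0<t_0<t_1<1$ with $a/t_0<a_c$. The singular values of $X_t$ satisfy

$$d\omega_i=dw_i+\frac12\Big[\frac{T-N}{\omega_i}+\sum_{j\ne i}\Big(\frac1{\omega_i-\omega_j}+\frac1{\omega_i+\omega_j}\Big)\Big]dt,$$

with independent Brownian motions $w_i$. For $T>N$ and distinct positive initial values, this system has a unique strong solution, which stays distinct and positive [25].

At time $t_0$, add an independent feature $\sqrt b\,gg'^\top$ to $X_{t_0}$, where $g,g'$ are standard Gaussian vectors. Call the new singular values $\omega_i'$, and evolve them with the same $w_i$. They have the law of the model with $m+1$ features.

Put $d_i=\omega_i'-\omega_i$. Mirsky's inequality gives $\|d(t_0)\|_1\le\sqrt b\,|g||g'|$. So, for a constant $L$, we have $\|d(t_0)\|_1^2\le LN$ with probability tending to one. The noise cancels in the equation for $d$:

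$$2\dot d_i=-\frac{(T-N)d_i}{\omega_i\omega_i'}-\sum_{j\ne i}\frac{d_i-d_j}{(\omega_i-\omega_j)(\omega_i'-\omega_j')}-\sum_{j\ne i}\frac{d_i+d_j}{(\omega_i+\omega_j)(\omega_i'+\omega_j')}.$$

All denominators are positive. Multiplying by $\operatorname{sgn}d_i$ and summing shows that $\|d\|_1$ is nonincreasing. Multiplying by $d_i$ shows that $S=\|d\|_2^2$ satisfies

$$\dot S\le-\sum_{i<j}\frac{(d_i-d_j)^2}{(\omega_i-\omega_j)(\omega_i'-\omega_j')}.\tag{D1}$$

### 2. Contraction

Call a time *good* if Eq. (C1) holds for both $\omega$ and $\omega'$ with a given constant $A$. The lemma applies at each $t\in[t_0,t_1]$. By dominated convergence, the expected measure of the other times tends to zero when first $N\to\infty$ and then $A\to\infty$. Given $\varepsilon>0$, we can therefore fix $A$ so that, for large $N$, at least half of $[t_0,t_1]$ is good with probability at least $1-\varepsilon$.

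At a good time, split the indices into consecutive blocks of sizes between $n$ and $2n$, where $\sqrt N\le n\le N$. Within a block, the denominator in Eq. (D1) is at most $A^2N(3n/N)^{4/3}$. For each block $\mathcal B$,

$$\sum_{i<j\in\mathcal B}(d_i-d_j)^2\ge n\sum_{\mathcal B}d_i^2-\Big(\sum_{\mathcal B}|d_i|\Big)^2.$$

Summing over blocks and using $\|d\|_1^2\le LN$ gives

$$\dot S\le-C^{-1}(N/n)^{1/3}(S-LN/n).$$

When $S\ge2L$, choose $n=\lceil\max(\sqrt N,2LN/S)\rceil$. Then

$$\dot S\le-C^{-1}S\,\min(\sqrt N,S/L)^{1/3}.$$

The function $S$ is nonincreasing and starts below $LN$. The good time it can spend above a level $M\ge2L$ is therefore at most

$$C\big[N^{-1/6}\log N+(L/M)^{1/3}\big].$$

For large fixed $M$ and large $N$, this is less than $(t_1-t_0)/2$. Hence $S(t_1)$ is bounded in probability.

### 3. The remaining noise

By rotational invariance, the data with $m$ features have the law of

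$$O_1\big(\operatorname{diag}\omega(t_1)+\sqrt{1-t_1}\,R\big)O_2,$$

where $O_1,O_2$ are independent Haar orthogonal matrices and the diagonal matrix is $T\times N$. The data with $m+1$ features have the same form with $\omega'$.

Given $(\omega,\omega')$, the two matrices in parentheses are Gaussian with the same covariance. Their likelihood ratio has second moment $e^{S(t_1)/(1-t_1)}$. Let $P$ and $P'$ be the two data laws. By Cauchy–Schwarz, every event $E$ satisfies

$$P'(E)\le\Pr\{S(t_1)>M\}+e^{M/[2(1-t_1)]}\sqrt{P(E)},$$

and the same inequality holds with $P$ and $P'$ exchanged. Letting $N\to\infty$ and then $M\to\infty$ proves mutual contiguity, and with it Theorem 3(b). ∎
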